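\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title[Fourier decay without sum-product estimates]{Fourier decay in $C^{1+\alpha}$ systems with overlaps\\ without sum-product estimates}
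\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Leclerc, Paukkonen and Sahlsten on power Fourier decay for Gibbs measures of quantitatively nonlinear $C^{1+\alpha}$ iterated function systems, with overlaps and countably many branches. The discretised sum-product theorem is replaced by a flattening estimate, which we prove in about a page by induction on scales. The original proof uses two hypotheses that are stronger than the printed ones: a H\"older potential, and a tighter bound on the phase. We show that the printed statement fails on both counts. For potentials that only have summable variations we prove decay with an explicit additional term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of the main results}

The Fourier transform $\wh\mu(t)=\int e^{itx}\,d\mu(x)$ of a measure generated by nonlinear dynamics often decays like a power of $|t|$, even when $\mu$ is singular. This is known for continued fractions \cite{Kaufman80,JS}, Patterson--Sullivan measures \cite{BD,BKS} and nonlinear $C^2$ iterated function systems \cite{SS,ARW,BS}; the survey \cite{Survey} describes the history. Leclerc, Paukkonen and Sahlsten \cite{LPS} extended the theory to overlapping $C^{1+\alpha}$ systems with countably many branches, which arise when a parabolic system is induced. Their main theorem derives power decay from a Quantitative Non-Linearity condition (QNL). They apply it to Lyons conductance measures, cusped hyperbolic surfaces and intermittent maps.

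Results of this generality have needed deep tools. The proof in \cite{LPS} follows Bourgain and Dyatlov \cite{BD} and rests on the discretised sum-product theorem \cite{Bourgain,OdSS}. The approach of Baker, Khalil and Sahlsten \cite{BKS} rests on Khalil's flattening theorem \cite{Khalil}, and through it on inverse theorems of additive combinatorics. Lequen and Sahlsten \cite{LS} recently found an elementary argument for Patterson--Sullivan measures of Schottky groups, but it needs dimension greater than $1/2$.

We prove the main theorem of \cite{LPS} using only Plancherel's theorem and the inequalities of Cauchy--Schwarz, Jensen and Minkowski. There is no restriction on the dimension. The argument also needs no analyticity of the pressure, no Lyapunov exponent and no Frostman estimate. The statement in \cite{LPS} has to be corrected in two places, as we explain in Section~\ref{sec:compare}.

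\subsection{QNL and power Fourier decay}\label{sec:setting}

Let $\Sigma^\N$ be a Markov shift on a finite or countable alphabet $\cA$. Write $\sigma$ for the shift map, $\Sigma^n$ for the admissible words with $n$ letters and $[\ba]$ for the cylinder of a word $\ba$. All words below are admissible. Fix $0<\alpha\le1$, and let $[f]_\alpha$ be the $\alpha$-H\"older seminorm of $f$.

The \emph{iterated function system} (IFS) consists of intervals $I_a\subset[0,1]$, $a\in\cA$, and $C^1$ maps $g_{ab}:I_b\to I_a$, $ab\in\Sigma^2$, such that
\[
0<|g_{ab}'|\le\kappa<1\qquad\text{and}\qquad\sup_{ab\in\Sigma^2}\,[\log|g_{ab}'|]_\alpha<\infty .
\]
No separation is assumed. The maps extend to the endpoints, so we take the intervals to be closed. For $\ba=a_1\dots a_n$ put $g_\ba=g_{a_1a_2}\circ\dots\circ g_{a_{n-1}a_n}$, which is the identity if $n=1$. Put $I_\ba=g_\ba(I_{a_n})$ and fix a point $x_\ba\in I_\ba$. The coding map $\pi:\Sigma^\N\to[0,1]$ sends $\omega$ to the common point of the intervals $I_{\omega|n}$, where $\omega|n=\omega_1\dots\omega_n$.

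Let $\phi:\Sigma^\N\to\R$ be a \emph{normalised} potential, meaning that $\sum_ae^{\phi(a\omega)}=1$ for all $\omega$. A potential on the attractor is included by composing it with $\pi$. Let $V_k$ be the supremum of the oscillations of $\phi$ on cylinders of length $k$. We assume \emph{summable variations}, so that
\[
v(s):=\sum_{k>s}V_k<\infty\qquad(s\ge1).
\]
We call $\phi$ \emph{H\"older} if $V_k$ decays exponentially. The \emph{Gibbs measure} is $\mu=\pi_*\nu$, where $\nu$ is a probability measure on $\Sigma^\N$ such that
\begin{equation}\label{eq:conformal}
\int f\,d\nu=\int\sum_{a}e^{\phi(a\omega)}f(a\omega)\,d\nu(\omega)
\end{equation}
for all bounded Borel $f$. In particular $\nu$ is shift invariant.

The \emph{light tail} condition, automatic for finite $\cA$, asks that for some $\gamma>0$
\begin{equation}\tag{T}\label{eq:T}
\theta:=\sum_{a\in\cA}\theta_a<\infty,\qquad\text{where}\quad\theta_a:=\sup_{\omega\in[a]}e^{\phi(\omega)}\,|g_{\omega_1\omega_2}'(\pi\sigma\omega)|^{-\gamma}.
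\end{equation}
For words $\ba,\bb$ that end in the same letter $e$, and for $x,y\in I_e$, let
\[
\Delta(\ba,\bb;x,y):=\log|g_\ba'(x)|-\log|g_\bb'(x)|-\log|g_\ba'(y)|+\log|g_\bb'(y)|.
\]
\emph{Quantitative Non-Linearity} asks for $\Theta,\rho\in(0,1)$ such that, for all $n\ge1$ and $s>0$,
\begin{equation}\tag{QNL}\label{eq:QNL}
\sum_{\substack{\ba,\bb,\bc,\bd\in\Sigma^n\\ a_n=b_n=c_1=d_1}}\nu[\ba]\,\nu[\bb]\,\nu[\bc]\,\nu[\bd]\;\one\big(|\Delta(\ba,\bb;x_\bc,x_\bd)|\le s\big)\lesssim s^\Theta+\rho^n .
\end{equation}
Constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on the IFS, $\phi$ and $\nu$, and on a parameter $\eps$ where one is present.

\begin{thm}\label{thm:main}
Suppose that \eqref{eq:T} and \eqref{eq:QNL} hold and that $\mu$ has no atoms. Then there are $\beta,c>0$ with the following property. If $\Lambda$ is large enough, $\chi\in C^\alpha([0,1])$, and $\psi\in C^1([0,1],\R)$ satisfies
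\[
\inf|\psi'|\ge\Lambda\qquad\text{and}\qquad[\log|\psi'|]_\alpha\le\Lambda^\beta,
\]
then
\[
\Big|\int\chi\,e^{i\psi}\,d\mu\Big|\lesssim\|\chi\|_{C^\alpha}\,\Lambda^{-\beta}+\|\chi\|_\infty\,v(c\log\Lambda).
\]
\end{thm}

In particular $\wh\mu(t)\to0$ as $|t|\to\infty$. If $\phi$ is H\"older, then $v(c\log\Lambda)$ is at most a constant times a negative power of $\Lambda$. Taking $\Lambda=|\xi|^{1/2}$ therefore gives the theorem of \cite{LPS}.

\begin{cor}[{\cite[Theorem 1.1]{LPS}}]\label{cor:LPS}
Suppose in addition that $\phi$ is H\"older. Then there are $\beta,\eps_\chi,\eps_\psi,\tilde\eps_\psi>0$ such that
\[
\Big|\int\chi(x,\xi)\,e^{i\psi(x,\xi)}\,d\mu(x)\Big|=O_{\chi,\psi}(|\xi|^{-\beta}),\qquad|\xi|\to\infty,
\]
whenever
\[
\|\chi(\cdot,\xi)\|_{C^\alpha}\lesssim|\xi|^{\eps_\chi},\qquad[\log|\partial_x\psi(\cdot,\xi)|]_{\alpha}\lesssim|\xi|^{\tilde\eps_\psi},\qquad\inf_x|\partial_x\psi(x,\xi)|\gtrsim|\xi|^{1-\eps_\psi}.
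\]
\end{cor}

\subsection{Comparison with the original statement}\label{sec:compare}

Our conditions \eqref{eq:QNL} and \eqref{eq:T} follow from their counterparts in \cite{LPS}. There, (QNL) is imposed for all intervals rather than just $[-s,s]$, and with the weights $\mu(I_\ba)\ge\nu[\ba]$. The tail condition there is a sum over pairs $ab$, where we take a supremum over $b$. For a normalised potential the sum over pairs is finite only when $\cA$ is finite, and \eqref{eq:T} is the form used in \cite[Theorem 1.5]{LPS}.

Corollary~\ref{cor:LPS} differs from the printed statement of \cite[Theorem 1.1]{LPS} in two places.
\begin{itemize}
\item[(a)] The printed statement asks only for summable variations. Its proof uses the H\"older property of $\phi$; see \cite[Section 4.1]{LPS}.
\item[(b)] The printed statement allows $\|\log\partial_x\psi\|_{C^\alpha}\lesssim|\xi|^{1+\tilde\eps_\psi}$. This appears to be a misprint, since both the proof \cite[Section 4.2]{LPS} and \cite[Theorem 1.4]{LPS} have $|\xi|^{\tilde\eps_\psi}$.
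\end{itemize}
So Corollary~\ref{cor:LPS} is the statement addressed by the proof in \cite{LPS}. We do not prove the printed version, because it is false in both respects.

\begin{prop}\label{prop:examples}
\leavevmode
\begin{itemize}
\item[(a)] There are an analytic IFS on two letters and a potential with summable variations that satisfy the hypotheses of \cite[Theorem 1.1]{LPS}, and smooth functions $\chi,h$ with $\inf|h'|>0$, such that $\int\chi e^{i\xi h}\,d\mu$ is not $O(|\xi|^{-\beta})$ for any $\beta>0$.
\item[(b)] The phase $\psi(x,\xi)=\xi x+\frac12\sin\xi x$ satisfies $|\partial_x\psi|\ge|\xi|/2$ and $\|\log|\partial_x\psi|\|_{C^\alpha}\lesssim|\xi|$ for $|\xi|\ge1$. For every probability measure $\mu$ with $\wh\mu\to0$, the integral $\int e^{i\psi(x,\xi)}\,d\mu(x)$ has a nonzero limit.
\end{itemize}
\end{prop}

Thus Theorem~\ref{thm:main} needs a term that depends on the variations of $\phi$. The potentials of the Lyons and Patterson--Sullivan measures in \cite{LPS} are H\"older, so (a) does not affect them. We do not revisit the criteria for (QNL) given in that paper.

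\subsection{Flattening by induction on scales}

On a small cylinder the phase is almost linear. The integral therefore becomes an average of terms $|\wh\mu_\bb(t)|$, where $\mu_\bb$ is a piece of $\mu$ and $t$ is a derivative of the phase composed with some $g_\ba$. By \eqref{eq:QNL} these frequencies are spread out. It then suffices to prove \emph{flattening}, which says that $\wh\mu_\bb$ is small outside a very sparse set. This scheme goes back to Kaufman \cite{Kaufman84} and was made systematic in \cite{BKS}. We extract the spreading from \eqref{eq:QNL} by Cauchy--Schwarz, as in \cite[Section 5]{LPS}, and we use partitions by stopping times as in \cite{BD}.

Flattening was proved for self-similar measures by Kaufman and Tsujii \cite{Kaufman84,Tsujii}. Rossi and Shmerkin \cite{RS} and Khalil \cite{Khalil} proved it for general non-concentrated measures, using inverse theorems. Our main contribution is a direct proof in the present setting.

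The idea is as follows. Rescaled pieces of $\mu$ have Fourier transform at most $\lambda<1$ in modulus for $|t|\ge1$. Hence their $q$-fold convolutions have bounded density at scale $\lambda^q$. Iterating this over successive scales costs a factor $O(q)$ at each step, because a sum of $q$ intervals of length $r$ has length $qr$. The cost is linear in $q$ and the ratio of scales is exponential in $q$, so the total loss is an arbitrarily small power.

The estimate at one scale is Esseen's concentration inequality \cite{Esseen}. The passage between scales is a familiar submultiplicativity argument, of the kind used for $L^q$ dimensions by Peres and Solomyak \cite{PS} and for additive energy by Dyatlov and Zahl \cite{DZ} and Cladek and Tao \cite{CT}. We have not seen it used with a large convolution power in this way.

\subsection*{Organisation of the article}
Section~\ref{sec:moments} contains the consequences of the tail condition. Flattening is proved in Section~\ref{sec:flat} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Section~\ref{sec:examples} gives the examples of Proposition~\ref{prop:examples} and is not needed for the main theorem.

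\section{Moment bounds and stopping times}\label{sec:moments}

\subsection{Symbolic coding and conditional measures}

By \eqref{eq:conformal}, $\nu[ab]>0$ whenever $ab\in\Sigma^2$ and $\nu[b]>0$. We may therefore discard the letters of measure zero, after which $\phi$ is still normalised and all cylinders have positive measure. For $\ba=a_1\dots a_n$ write
\[
|\ba|=n,\qquad\ba'=a_1\dots a_{n-1},\qquad r_\ba=\sup|g_\ba'|,\qquad\mu_\ba=\frac{\pi_*(\nu|_{[\ba]})}{\nu[\ba]} .
\]
Thus $\mu_\ba$ is a probability measure on $I_\ba$. We write $\ba'\bc$ only when $\bc$ begins with the last letter of $\ba$, and then $g_{\ba'\bc}=g_\ba\circ g_\bc$. The chain rule and a geometric series give the usual distortion bounds
\begin{equation}\label{eq:distortion}
[\log|g_\ba'|]_\alpha\lesssim1,\qquad|g_\ba'|\simeq r_\ba,\qquad r_\ba r_\bc\lesssim r_{\ba'\bc}\le r_\ba r_\bc,\qquad|I_\ba|\le r_\ba\le\kappa^{|\ba|-1}.
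\end{equation}

Iterating \eqref{eq:conformal}, we have
\begin{equation}\label{eq:iterate}
\int_{[\ba]}f\,d\nu=\int_{[a_n]}f(\ba'\omega)\,w_\ba(\omega)\,d\nu(\omega),\qquad w_\ba(\omega):=\exp\sum_{j=0}^{n-2}\phi(\sigma^j(\ba'\omega)).
\end{equation}
On a cylinder $[\bc]\subset[a_n]$ the oscillation of $\log w_\ba$ is at most $v(|\bc|)$. It follows that
\begin{equation}\label{eq:density}
e^{-v(|\bc|)}\,(g_\ba)_*\mu_\bc\le\mu_{\ba'\bc}\le e^{v(|\bc|)}\,(g_\ba)_*\mu_\bc,
\end{equation}
and that $\nu[\ba'\bc]/\nu[\ba]\le e^{v(1)}\nu[\bc]/\nu[a_n]$.

Using \eqref{eq:T}, fix a finite set $\cB\subset\cA$ with $\sum_{a\notin\cB}\theta_a\le\frac12$. Call a word \emph{good} if its last letter lies in $\cB$. If $\cA$ is finite, one can take $\cB=\cA$, and then every word is good. Since $\cB$ is finite,
\begin{equation}\label{eq:product}
\nu[\ba'\bc]\lesssim\nu[\ba]\,\nu[\bc]\qquad\text{whenever $\ba$ is good.}
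\end{equation}

\subsection{Moment bounds under light tails}

By \eqref{eq:iterate} and the chain rule, every $\bc\in\Sigma^n$ satisfies
\begin{equation}\label{eq:moment}
\nu[\bc]\,r_\bc^{-\gamma}\le\int_{[c_n]}w_\bc(\omega)\,|g_\bc'(\pi\omega)|^{-\gamma}\,d\nu(\omega)\le\theta_{c_1}\cdots\theta_{c_{n-1}}\,\nu[c_n].
\end{equation}
Note that $\theta\ge1$ by normalisation. Fix $M\ge1/\kappa$ with $M^\gamma\ge2\theta^2$.

\begin{lem}\label{lem:tails}
For all $j,n\ge1$,
\[
\nu\{\omega:\omega_j,\dots,\omega_{j+n-1}\notin\cB\}\le2^{-n}\qquad\text{and}\qquad\nu\{\omega:r_{\omega|2n}<M^{-n}\}\le2^{-n}.
\]
\end{lem}

\begin{proof}
For the first bound we may take $j=1$, by invariance. Sum \eqref{eq:moment} over the words in $\Sigma^{n+1}$ whose first $n$ letters lie outside $\cB$, and use $r_\bc\le1$. For the second, sum \eqref{eq:moment} over $\Sigma^{2n}$. Markov's inequality then gives the bound $M^{-\gamma n}\theta^{2n}\le2^{-n}$.
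\end{proof}

In particular, almost every $\omega$ has infinitely many good prefixes. For a good word $\ba$ and $0<r\le r_\ba$, consider the good words $\bc$ that begin with $\ba$ and have $r_\bc\le r$. Let $\cC(\ba,r)$ consist of those that have no proper prefix of the same kind. Their cylinders partition $[\ba]$ up to a null set, so
\begin{equation}\label{eq:cut}
\mu_\ba=\sum_{\bc\in\cC(\ba,r)}p_\bc\,\mu_\bc,\qquad p_\bc:=\frac{\nu[\bc]}{\nu[\ba]} .
\end{equation}
The next lemma says that $r_\bc$ is rarely much smaller than $r$.

\begin{lem}\label{lem:overshoot}
There is $C_0$ such that $\sum_{\bc\in\cC(\ba,r)}p_\bc\,(r/r_\bc)^\gamma\le C_0$ for all good $\ba$ and all $0<r\le r_\ba$.
\end{lem}

\begin{proof}
The case $r=r_\ba$ is trivial, so let $r<r_\ba$. Write $\bc=\bd'\be$, where $\bd$ is the longest good proper prefix of $\bc$. Then $\bd$ begins with $\ba$ and $r_\bd>r$. The word $\be$ has at least two letters, and all of them except the first and last lie outside $\cB$. By \eqref{eq:moment}, the sum of $\nu[\be]r_\be^{-\gamma}$ over all such $\be$ is at most $\theta\sum_{j\ge0}2^{-j}=2\theta$. So \eqref{eq:distortion} and \eqref{eq:product} give
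\[
\sum_\bc\nu[\bc]\Big(\frac r{r_\bc}\Big)^\gamma\lesssim\sum_\bd\nu[\bd]\Big(\frac r{r_\bd}\Big)^\gamma\le\int_{[\ba]}\ \sum_{n\,:\,r_{\omega|n}>r}\Big(\frac r{r_{\omega|n}}\Big)^\gamma d\nu(\omega)\le\frac{\nu[\ba]}{1-\kappa^\gamma}.
\]
The last step uses $r_{\omega|(n+1)}\le\kappa\,r_{\omega|n}$.
\end{proof}

\section{Flattening under light tails}\label{sec:flat}

In this section we assume \eqref{eq:T} and that $\mu$ has no atoms. Nonlinearity plays no role.

\begin{prop}[Flattening]\label{prop:flat}
For every $\eps>0$ there is $\delta>0$ such that, for all good $\ba$ and all $T\ge1$, the set
\[
\{t\in\R:\ |t|\le T/r_\ba,\ |\wh\mu_\ba(t)|>T^{-\delta}\}
\]
can be covered by $O(T^\eps)$ intervals of length $2/r_\ba$.
\end{prop}

We first bound $|\wh\mu_\ba|$ away from $1$, and then turn this into a bound on its high moments.

\begin{lem}\label{lem:gap}
There is $\lambda\in(0,1)$ such that $|\wh\mu_\ba(t)|\le\lambda$ for all good $\ba$ and all $|t|\ge1/r_\ba$.
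\end{lem}

\begin{proof}
Let $r=1/|t|$, let $\bc\in\cC(\ba,r)$, and let $e\in\cB$ be the last letter of $\bc$. For $x,y\in I_\bc$ we have $|t(x-y)|\le1$, and $1-\cos z\ge z^2/3$ when $|z|\le1$. Also $\mu_\bc\gtrsim(g_\bc)_*\mu_e$ by \eqref{eq:density}. Hence
\[
1-|\wh\mu_\bc(t)|^2=\iint\big(1-\cos(t(x-y))\big)\,d\mu_\bc(x)\,d\mu_\bc(y)\gtrsim t^2r_\bc^2\iint|x-y|^2\,d\mu_e(x)\,d\mu_e(y)\gtrsim\Big(\frac{r_\bc}r\Big)^2,
\]
because none of the finitely many measures $\mu_e$, $e\in\cB$, is a point mass. By \eqref{eq:cut}, Jensen's inequality and Lemma~\ref{lem:overshoot},
\[
1-|\wh\mu_\ba(t)|\ge\sum_\bc p_\bc\big(1-|\wh\mu_\bc(t)|\big)\gtrsim\sum_\bc p_\bc\Big(\frac{r_\bc}r\Big)^2\ge C_0^{-2/\gamma}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:highmoment}
For every $\eps\in(0,1)$ there is $q\in\N$ such that, for all good $\ba$ and all $T\ge1$,
\[
\int_{|t|\le2T/r_\ba}|\wh\mu_\ba(t)|^{2q}\,dt\lesssim\frac{T^\eps}{r_\ba}.
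\]
\end{lem}

\begin{proof}
Choose an integer $q\ge1/\gamma$ so large that
\begin{equation}\label{eq:q}
24\,C_0^{1/\gamma}\,q\,\lambda^{\eps q}\le1 .
\end{equation}
Fix $h>0$ and let $K=h^{-1}\one_{[0,h]}$. For a probability measure $\eta$ define
\[
N(\eta):=\int|\wh\eta(t)|^{2q}\,|\wh K(t)|^2\,dt=2\pi\,\|\eta^{*q}*K\|_2^2 .
\]
We claim that every good word $\ba$ satisfies
\begin{equation}\label{eq:claim}
N(\mu_\ba)\le\frac{A}{r_\ba}\Big(\frac{r_\ba}h\Big)^\eps,\qquad A:=2\pi\lambda^{-q}.
\end{equation}
Since $|\wh K(t)|\ge\frac12$ for $|t|\le2/h$, the lemma follows on taking $h=r_\ba/T$.

We prove \eqref{eq:claim} for all good $\ba$ with $r_\ba\le\lambda^{-qj}h$, by induction on $j\ge1$. If $r_\ba\le\lambda^{-q}h$, it follows from the trivial bound $N\le2\pi/h$. For the inductive step, put $r=\lambda^qr_\ba$. We may assume that $r>h$, and that \eqref{eq:claim} holds for all words in $\cC=\cC(\ba,r)$.

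\smallskip
\emph{Step 1: one scale.} The function $k(y)=\int_{-1}^1(1-|t|)e^{ity}\,dt=2(1-\cos y)/y^2$ is nonnegative, and it is at least $\frac12$ on $[-1,1]$. Let $J$ be an interval of length $r$ and let $x_0\in J$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:esseen}
\mu_\ba^{*q}(J)\le2\int k\Big(\frac{x-x_0}r\Big)\,d\mu_\ba^{*q}(x)\le2r\int_{|t|\le1/r}|\wh\mu_\ba(t)|^q\,dt\le2r\Big(\frac2{r_\ba}+\frac{2\lambda^q}r\Big)=8\lambda^q .
\end{equation}

\smallskip
\emph{Step 2: separating the scales.} For $\bC=(\bc_1,\dots,\bc_q)\in\cC^q$ put
\[
p_\bC=p_{\bc_1}\cdots p_{\bc_q},\qquad\eta_\bC=\mu_{\bc_1}*\dots*\mu_{\bc_q},\qquad f_\bC=\eta_\bC*K .
\]
By \eqref{eq:cut}, $\mu_\ba^{*q}=\sum_\bC p_\bC\,\eta_\bC$. Each $\eta_\bC$ is supported in an interval of length at most $qr$. So if $f_\bC(x)\ne0$, then $\eta_\bC$ is supported in $J_x=[x-h-qr,\,x+qr]$, which has length at most $3qr$. By \eqref{eq:esseen},
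\[
\sum_{\bC\,:\,f_\bC(x)\ne0}p_\bC\le\mu_\ba^{*q}(J_x)\le24q\lambda^q .
\]
The Cauchy--Schwarz inequality now gives
\[
(\mu_\ba^{*q}*K)(x)^2=\Big(\sum_\bC p_\bC f_\bC(x)\Big)^2\le24q\lambda^q\sum_\bC p_\bC\,f_\bC(x)^2 .
\]
Integrate in $x$ and apply Plancherel's theorem, followed by Minkowski's inequality in $L^q(|\wh K|^2dt)$:
\begin{equation}\label{eq:recursion}
N(\mu_\ba)\le24q\lambda^q\int\Big(\sum_{\bc\in\cC}p_\bc\,|\wh\mu_\bc(t)|^2\Big)^q|\wh K(t)|^2\,dt\le24q\lambda^q\Big(\sum_{\bc\in\cC}p_\bc\,N(\mu_\bc)^{1/q}\Big)^q .
\end{equation}

\smallskip
\emph{Step 3: closing the induction.} For $\bc\in\cC$ the inductive hypothesis and $r_\bc\le r$ give
\[
N(\mu_\bc)\le\frac Ar\Big(\frac rh\Big)^\eps\,\frac r{r_\bc}.
\]
Since $1/q\le\gamma$, Jensen's inequality and Lemma~\ref{lem:overshoot} give $\big(\sum_\bc p_\bc(r/r_\bc)^{1/q}\big)^q\le C_0^{1/\gamma}$. Inserting these bounds in \eqref{eq:recursion} and recalling that $r=\lambda^qr_\ba$, we get
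\[
N(\mu_\ba)\le24q\lambda^q\,C_0^{1/\gamma}\,\frac Ar\Big(\frac rh\Big)^\eps=24\,C_0^{1/\gamma}\,q\,\lambda^{\eps q}\cdot\frac A{r_\ba}\Big(\frac{r_\ba}h\Big)^\eps .
\]
By \eqref{eq:q}, this proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
We may assume $\eps<1$. Take $q$ from Lemma~\ref{lem:highmoment} applied with $\eps/2$, and let $\delta=\eps/(4q+2)$. Choose a maximal $1/r_\ba$-separated subset $S$ of the set in question. The intervals of length $2/r_\ba$ centred at the points of $S$ cover that set.

The function $|\wh\mu_\ba|$ is $r_\ba$-Lipschitz, because $|I_\ba|\le r_\ba$. It is therefore at least $T^{-\delta}/2$ on the interval of length $T^{-\delta}/r_\ba$ centred at any point of $S$. These intervals have disjoint interiors and lie in $\{|t|\le2T/r_\ba\}$. Lemma~\ref{lem:highmoment} gives $\#S\cdot T^{-(2q+1)\delta}\lesssim T^{\eps/2}$, that is, $\#S\lesssim T^\eps$.
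\end{proof}

\section{Proof of Theorem \ref{thm:main} on Fourier decay}\label{sec:proof}

\subsection{Non-concentration of derivatives}

The following lemma is our only use of \eqref{eq:QNL}. Put $\rho_1=\max\{\kappa^{\alpha\Theta},\rho\}^{1/4}<1$.

\begin{lem}\label{lem:nonconc}
Let $b,e\in\cA$, $k\ge n\ge1$ and $C_1\ge1$. Let $\Psi\in C^1(I_b)$ have nonvanishing derivative, with $[\log|\Psi'|]_\alpha\le C_1$. Let $\mathcal U\subset\Sigma^k$ be a set of words that begin with $b$ and end with $e$. Let $\mathcal V$ be a set of words of length at least $k$ that begin with $e$ and have disjoint cylinders. For each $\bb\in\mathcal V$ let $J_\bb$ be an interval of length at most $C_1\kappa^{\alpha n}$. Then
\[
\sum_{\ba\in\mathcal U}\sum_{\bb\in\mathcal V}\nu[\ba]\,\nu[\bb]\;\one\big(\log|(\Psi\circ g_\ba)'(x_\bb)|\in J_\bb\big)\lesssim_{C_1}\rho_1^n .
\]
\end{lem}

\begin{proof}
Write $F(\ba,\bb)=\log|(\Psi\circ g_\ba)'(x_\bb)|$. Let $H(\ba,\bb)$ be the indicator and $S$ the sum in the statement. Each family of weights has total mass at most $1$, so two applications of Cauchy--Schwarz give
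\[
S^4\le\sum_{\ba,\bc\in\mathcal U}\ \sum_{\bb,\bd\in\mathcal V}\nu[\ba]\nu[\bc]\nu[\bb]\nu[\bd]\;H(\ba,\bb)H(\bc,\bb)H(\ba,\bd)H(\bc,\bd).
\]
For each nonzero term,
\[
|F(\ba,\bb)-F(\bc,\bb)-F(\ba,\bd)+F(\bc,\bd)|\le2C_1\kappa^{\alpha n}.
\]
By the chain rule, this alternating sum is $\Delta(\ba,\bc;x_\bb,x_\bd)$ plus a contribution from $\log|\Psi'|$. That contribution is $O(C_1\kappa^{\alpha n})$, since $I_\ba$ and $I_\bc$ have length at most $\kappa^{n-1}$.

By \eqref{eq:distortion}, replacing $\bb$ and $\bd$ by their prefixes of length $k$ changes $\Delta$ by $O(\kappa^{\alpha n})$. The words of $\mathcal V$ with a given prefix have total weight at most the weight of that prefix. So \eqref{eq:QNL} at length $k$, with $s=O(C_1\kappa^{\alpha n})$, gives $S^4\lesssim_{C_1}\kappa^{\alpha\Theta n}+\rho^n$.
\end{proof}

\subsection{Localising the amplitude and the phase}

Let $L=M^{4+4/\alpha}$, define the integer $n$ by $L^n\le\Lambda<L^{n+1}$, and put $R=M^n$. We will take $\beta$ so small that $L^\beta\le\kappa^{-\alpha}$. The hypotheses of Theorem~\ref{thm:main} then give
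\begin{equation}\label{eq:phase}
\inf|\psi'|\ge R^{4+4/\alpha},\qquad[\log|\psi'|]_\alpha\le\kappa^{-\alpha(n+1)} .
\end{equation}
Throughout, $n$ is large, and implied constants do not depend on $n$, $\chi$, $\psi$ or the words involved.

Let $\cP$ be the set of good words of length at least $n$ that have no good proper prefix of length at least $n$. Their cylinders partition $\Sigma^\N$ up to a null set. Call $\ba\in\cP$ \emph{regular} if
\[
|\ba|\le2n\qquad\text{and}\qquad r_\ba\ge1/R .
\]
By Lemma~\ref{lem:tails}, the other words of $\cP$ have total measure $O(2^{-n})$. On each $I_\bu$ with $\bu\in\cP$, the oscillation of $\chi$ is $O([\chi]_\alpha\kappa^{\alpha n})$. Therefore
\begin{equation}\label{eq:localise}
\Big|\int\chi e^{i\psi}\,d\mu\Big|\lesssim\|\chi\|_{C^\alpha}\big(2^{-n}+\kappa^{\alpha n}\big)+\|\chi\|_\infty\sup_{\bu\text{ regular}}\Big|\int e^{i\psi}\,d\mu_\bu\Big| .
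\end{equation}

Fix a regular $\bu\in\cP$, and put
\[
\Psi=\psi\circ g_\bu,\qquad\Lambda_\bu=\sup|\Psi'|,\qquad r=R^3/\Lambda_\bu .
\]
By \eqref{eq:distortion} and \eqref{eq:phase}, we have $[\log|\Psi'|]_\alpha\lesssim1$, and hence $|\Psi'|\simeq\Lambda_\bu$. Also $\Lambda_\bu\ge r_\bu\inf|\psi'|\ge R^{3+4/\alpha}$, so $r\le R^{-4/\alpha}$.

\subsection{Reduction to linear phases}

Consider the pairs $(\ba,\bb)$ in which $\ba\in\cP$ begins with the last letter of $\bu$, and $\bb\in\cC(e,r)$, where $e\in\cB$ is the last letter of $\ba$. The cylinders $[\bu'\ba'\bb]$ partition $[\bu]$ up to a null set. Using \eqref{eq:product} twice,
\begin{equation}\label{eq:pairs}
\mu_\bu=\sum_{(\ba,\bb)}p_{\ba,\bb}\,\mu_{\bu'\ba'\bb},\qquad p_{\ba,\bb}:=\frac{\nu[\bu'\ba'\bb]}{\nu[\bu]}\lesssim\nu[\ba]\,\nu[\bb].
\end{equation}
Call a pair \emph{regular} if $\ba$ is regular and
\[
|\bb|\ge2n,\qquad r_\bb\ge r/R .
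\]
If $|\bb|<2n$, then $r_{\omega|2n}\le r<1/R$ for all $\omega\in[\bb]$. By Lemma~\ref{lem:tails}, such words $\bb\in\cC(e,r)$ have total measure at most $2^{-n}$. By Lemma~\ref{lem:overshoot}, those with $r_\bb<r/R$ have total measure at most $C_0R^{-\gamma}\le C_02^{-n}$. So the pairs that are not regular have total weight $O(2^{-n})$ in \eqref{eq:pairs}.

For a regular pair, put $t_{\ba,\bb}=(\Psi\circ g_\ba)'(x_\bb)$. Then $\Lambda_\bu/R\lesssim|t_{\ba,\bb}|\le\Lambda_\bu$ and $r/R\le r_\bb\le r$, so
\begin{equation}\label{eq:window}
R\lesssim|t_{\ba,\bb}|\,r_\bb\le R^3 .
\end{equation}
On $I_\bb$ we have $(\Psi\circ g_\ba)'=t_{\ba,\bb}(1+O(r^\alpha))$. Hence $\Psi\circ g_\ba$ differs there from an affine function of slope $t_{\ba,\bb}$ by $O(\Lambda_\bu r^{1+\alpha})$, and $\Lambda_\bu r^{1+\alpha}=R^3r^\alpha\le1/R$. Together with \eqref{eq:density}, this gives
\begin{equation}\label{eq:linear}
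\Big|\int e^{i\psi}\,d\mu_{\bu'\ba'\bb}\Big|\le\Big|\int e^{i\Psi\circ g_\ba}\,d\mu_\bb\Big|+O(v(2n))\le|\wh\mu_\bb(t_{\ba,\bb})|+O\big(R^{-1}+v(2n)\big).
\end{equation}

\subsection{Avoiding the exceptional frequencies}

Choose $\eps>0$ with $M^{3\eps}\rho_1<1$, and let $\delta$ be given by Proposition~\ref{prop:flat}. Call a regular pair \emph{exceptional} if $|\wh\mu_\bb(t_{\ba,\bb})|>R^{-3\delta}$.

By \eqref{eq:window} and Proposition~\ref{prop:flat} with $T=R^3$, the frequency $t_{\ba,\bb}$ of an exceptional pair lies in one of $O(R^{3\eps})$ intervals of length $2/r_\bb$ that do not depend on $\ba$. Since $|t_{\ba,\bb}|\gtrsim R/r_\bb$, it follows that $\log|t_{\ba,\bb}|$ lies in one of $O(R^{3\eps})$ intervals $J_{\bb,1},J_{\bb,2},\dots$ that do not depend on $\ba$. Each of them has length $O(1/R)$, and $1/R\le\kappa^{\alpha n}$.

Apply Lemma~\ref{lem:nonconc} with $J_\bb=J_{\bb,j}$, once for each index $j$, each length $k=|\ba|\in[n,2n]$ and each letter $e\in\cB$. This shows that the exceptional pairs have total weight $O(nR^{3\eps}\rho_1^n)$ in \eqref{eq:pairs}. With \eqref{eq:linear}, we conclude that
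\[
\Big|\int e^{i\psi}\,d\mu_\bu\Big|\lesssim2^{-n}+M^{-n}+M^{-3\delta n}+n\,(M^{3\eps}\rho_1)^n+v(2n).
\]
By \eqref{eq:localise} there is therefore $\rho_2<1$, independent of $\beta$, such that
\[
\Big|\int\chi e^{i\psi}\,d\mu\Big|\lesssim\|\chi\|_{C^\alpha}\,\rho_2^n+\|\chi\|_\infty\,v(2n).
\]
Theorem~\ref{thm:main} follows with $c=1/\log L$ and any $\beta>0$ for which $L^\beta\le\min\{\kappa^{-\alpha},\rho_2^{-1}\}$. \qed

\section{Proof of Proposition \ref{prop:examples} on the necessity of the corrections}\label{sec:examples}

\subsection{Summable variations}

Take the full shift on $\cA=\{2,4\}$, with $I_2=I_4=[0,1]$ and $g_{ab}(x)=g_a(x):=1/(a+x)$. Then $\frac1{25}\le|g_a'|\le\frac14$, and the two images are $[\frac13,\frac12]$ and $[\frac15,\frac14]$. Define
\[
u(x)=\frac1{10}\sum_{j\ge1}\frac{\cos(2^jx)}{j^3},\qquad e^{\phi(2\omega)}=\frac12+u(\pi\omega),\qquad e^{\phi(4\omega)}=\frac12-u(\pi\omega).
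\]
The potential $\phi$ is normalised, and $|u|<\frac18$. Splitting the series at $j=k$ shows that $V_k\lesssim k^{-2}$. A measure $\nu$ satisfying \eqref{eq:conformal} exists by the Schauder--Tychonoff theorem, and $\nu[\ba]\le(5/8)^{|\ba|}$. Since $\pi$ is injective, $\mu$ has no atoms.

We verify (QNL) in the stronger form used in \cite{LPS}. Here $\mu(I_\ba)=\nu[\ba']\simeq\nu[\ba]$. So it suffices to bound the probability that $\Delta(\ba,\bb;x_\bc,x_\bd)$ lies in a given interval $J$, where $\ba,\bb,\bc,\bd\in\Sigma^n$ are independent and distributed according to $\nu$. The classical formula for continued fractions gives
\[
\log|g_\ba'(x)|-\log|g_\ba'(y)|=-2\log\frac{1+s_\ba x}{1+s_\ba y},\qquad s_\ba:=g_{a_{n-1}}\circ\dots\circ g_{a_1}(0).
\]
The derivative of the right side with respect to $s_\ba\in[0,1]$ has modulus at least $|x-y|/2$. Fix $\bb,\bc,\bd$ with $|x_\bc-x_\bd|\ge|J|^{1/2}$. The event $\Delta\in J$ then confines $s_\ba$ to an interval of length $2|J|^{1/2}$.

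The images of $[0,1]$ under distinct $k$-fold compositions of $g_2$ and $g_4$ are at least $25^{-k}$ apart, and any $k$ consecutive letters take prescribed values with probability at most $(5/8)^k$. So each of $s_\ba$ and $x_\bc$ lies in a given interval of length $\ell$ with probability $O(\ell^\tau+(5/8)^n)$, where $\tau=\log(8/5)/\log25$. Apply this once to the event $|x_\bc-x_\bd|<|J|^{1/2}$ and once to $s_\ba$. The probability that $\Delta\in J$ is thus $O(|J|^{\tau/2}+(5/8)^n)$, as required.

Choose a smooth $\chi$ equal to $1$ on $[\frac13,\frac12]$ and to $0$ on $[\frac15,\frac14]$. Choose a smooth $h$ with $h'<0$ on $[0,1]$ and $h=g_2^{-1}$ on $[\frac13,\frac12]$. By \eqref{eq:conformal},
\[
\int\chi e^{i\xi h}\,d\mu=\int\Big(\frac12+u(x)\Big)e^{i\xi x}\,d\mu(x)=\frac{\wh\mu(\xi)}2+\frac1{20}\sum_{j\ge1}\frac{\wh\mu(\xi+2^j)+\wh\mu(\xi-2^j)}{j^3}.
\]
If $\wh\mu$ has no power decay, then the amplitude $1$ and the phase $\xi x$ already prove (a). Otherwise $\wh\mu(\xi)=O(|\xi|^{-\beta})$ for some $\beta>0$. At $\xi=2^m$ the right side is then $\frac1{20}m^{-3}+O(2^{-\beta m})$, so $\chi$ and $h$ prove (a). \qed

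\subsection{The bound on the phase}

The bounds in (b) are immediate from $\partial_x\psi=\xi(1+\frac12\cos\xi x)$. The function $y\mapsto e^{i(y+\frac12\sin y)}$ is smooth and periodic, so it has an absolutely convergent Fourier series $\sum_kc_ke^{iky}$. If $\wh\mu\to0$, then as $|\xi|\to\infty$,
\[
\int e^{i\psi(x,\xi)}\,d\mu(x)=\sum_kc_k\,\wh\mu(k\xi)\longrightarrow c_0=-\frac1{2\pi}\int_0^{2\pi}\sin y\,\sin\big(\tfrac12\sin y\big)\,dy<0 .
\]
This proves (b). \qed

\end{document}
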